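# Representing OR in Bounded Degree Requires a Polynomially Large Modulus

Claude

*Autonomous unpublished manuscript*

**Abstract**

A polynomial represents the OR function modulo $m$ if its value at the origin differs modulo $m$ from its values at all other 0-1 points. We prove that a polynomial of fixed degree $d\ge 2$ can do this in at most $m^{d-1+o(1)}$ variables, whatever the prime factorization of $m$ is. Consequently, the degree of OR on $n$ variables tends to infinity for every sequence of moduli $m=n^{o(1)}$. The earlier bounds of Tardos and Barrington and of Lee deteriorate with the number of prime factors of $m$. For quadratic polynomials Lee proved $m^{O(\log m)}$, and conjectured a linear, or at least a polynomial, bound. We prove the polynomial bound in every degree, and also for systems of congruences; we do not prove the linear one. The proof grows a set of subset sums from blocks of variables that do not interact.

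## 1 Introduction

Many theorems on polynomials over prime fields fail when the modulus has two different prime divisors. The best known example concerns the OR function. Modulo a fixed prime it needs linear degree, but Barrington, Beigel and Rudich [BBR94] represented it modulo 6 in degree $O(\sqrt n)$. Their polynomial led to Grolmusz's set systems with restricted intersections [Gro00], and through these to Efremenko's locally decodable codes [Efr12].

The limits of such constructions are much less understood. In this work we fix the degree and let the modulus grow. The question then becomes a zero-sum problem: how many variables force a polynomial of degree $d$, without constant term, to have a nonzero 0-1 root modulo $m$?

For prime powers the question belongs to the circle of the Chevalley–Warning theorem, and $dr(m-1)+1$ variables suffice even for $r$ simultaneous congruences (see Olson [Ols69], and Baker and Schmidt [BS80]). These arguments use the characteristic, and they do not apply to other moduli.

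For linear congruences the answer is the Davenport constant of $Z_m^r$. Van Emde Boas and Kruyswijk [EK69] bounded it by $O(rm\log m)$ for every $m$; see also Meshulam [Mes90].

Tardos and Barrington [TB98] proved that OR needs degree $\Omega((\log n)^{1/(\nu-1)})$ modulo a fixed $m$ with $\nu\ge2$ distinct prime factors. This says little when $\nu$ is large.

Lee [Lee15] studied the quadratic case. He showed that the number of variables is $m^{O(k)}$, where $k$ counts the prime factors of $m$ with multiplicity, so it is always $m^{O(\log m)}$. He conjectured the bound $O(m)$, and as a weaker form, $O(m^C)$ with an absolute constant $C$. He also discussed how one might proceed to higher degrees.

Our goal is to prove the polynomial bound in every fixed degree, with a small exponent.

### 1.1 Roots of set functions

We identify 0-1 vectors with sets. All logarithms are to base 2.

**Definition 1** *Let $X$ be a finite set and let $\Gamma$ be an abelian group. A* set function of degree at most $d$ *on $X$ is a map of the form*

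$$f(S)=\sum_{T\subseteq S,\ 1\le |T|\le d}c_T\qquad(S\subseteq X),$$

*where $c_T\in\Gamma$. A* root *of $f$ is a nonempty $S$ with $f(S)=0$. For $m\ge2$ and $r\ge1$, let $D_d(m,r)$ be the least $N$ such that every set function of degree at most $d$ on $N$ points, with values in $Z_m^r$, has a root.*

A polynomial $P$ *(weakly) represents* $\mathrm{OR}_n$ modulo $m$ if $P(x)\not\equiv P(0)\pmod m$ for every nonzero $x\in\{0,1\}^n$. Hence the largest $n$ for which this is possible in degree $d$ is $D_d(m,1)-1$.

**Example 2** *The function $f(S)=|S| \bmod m$ has no root on $m-1$ points. So $D_d(m,1)\ge m$ for every $d\ge1$.*

Higher degrees do help, and they help most when $m$ has many small prime factors:

**Theorem 3 (Barrington, Beigel, Rudich)** *Let $m$ be squarefree. For each prime $p\mid m$, let $q_p\le d+1$ be a power of $p$. Then $D_d(m,1)\ge\prod_p q_p$.*

**Proof:** The expression $1-\binom{|S|-1}{q_p-1}$ is an integer combination of the numbers $\binom{|S|}{j}$ with $j\le d$. Modulo $p$ it vanishes at the empty set, and by Lucas' theorem it vanishes at a nonempty $S$ exactly when $q_p$ divides $|S|$. Combine these functions by the Chinese Remainder Theorem. The size of every root of the result is divisible by $\prod_p q_p$. □

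## 2 Our Bounds

**Theorem 4** *For every integer $d\ge2$ and every $\varepsilon>0$ there is a constant $C=C(d,\varepsilon)$ such that, for all $m\ge2$ and $r\ge1$,*

$$D_d(m,r)\le C\,m^{d-1+\varepsilon}\,r^{C}.$$

The case $r=1$ gives our result on the OR function.

**Corollary 5** *(i) Let $d\ge2$ be fixed. If a polynomial of degree $d$ represents $\mathrm{OR}_n$ modulo $m$, then*

$$m\ge n^{1/(d-1)-o(1)}.$$

*(ii) If $m=m(n)=n^{o(1)}$, then the least degree of a polynomial representing $\mathrm{OR}_n$ modulo $m$ tends to infinity with $n$.*

The theorem also has a hypergraph form.

**Corollary 6** *Fix $d\ge2$. There is an $N=m^{d-1+o(1)}$ with the following property. Whenever the edges of the complete $d$-uniform hypergraph on $N$ vertices are weighted by elements of $Z_m$, some complete subhypergraph on a positive multiple of $dm$ vertices has total weight zero.*

**Proof:** Work modulo $dm$, and apply Theorem 4 to the pair formed by $|S|$ and $d$ times the weight of $S$. □

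The next corollary is an analogue of Warning's second theorem.

**Corollary 7** *Suppose that $r$ congruences modulo $m$ of degree at most $d$, with arbitrary constant terms, have a common solution in $\{0,1\}^n$. Then every point of $\{0,1\}^n$ is at Hamming distance less than $D=D_d(m,r)$ from a solution. In particular, there are at least $2^n/\sum_{i<D}\binom ni$ solutions.*

**Proof:** Let $x$ be a solution nearest to the given point, and let $X$ be the set of coordinates in which the two differ. Flipping the coordinates in $S\subseteq X$ changes the values of the polynomials at $x$ by a set function of degree at most $d$. A root of this function would give a nearer solution, so $|X|<D$. □

For $d\ge3$ a gap remains between Example 2 and Theorem 4. We do not know whether $D_d(m,1)=m^{1+o(1)}$ for every fixed $d$.

Two classical ideas enter the proof. The first is to choose blocks of variables one after the other, removing their interactions by solving equations of lower degree. This goes back to Brauer's diagonalization method [Bra45], and blocks are also used in [TB98]. The second is to measure the growth of a set $V$ of subset sums by $|(V+a)\setminus V|$, as Erdős and Heilbronn [EH64] and Olson [Ols68] did.

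Used directly, the first idea asks for at least $m$ blocks with no interactions. This creates about $m^{d-1}$ equations of lower degree, and the exponent grows factorially under iteration. We avoid this by merging blocks, so that only a small power of $m$ of them is kept at any time.

### 2.1 The bound for quadratic systems

The base of our induction is the following statement.

**Theorem 8** $D_2(m,r)=O\big(m(r\log m)^{24}\big)$.

We state the tools of its proof for all degrees, since they are needed again in the next section.

Let $V$ be a nonempty subset of a finite abelian group $A$. For $a\in A$ put

$$\|a\|_V=\frac{|(V+a)\setminus V|}{|V|}.$$

Then

$$\|-a\|_V=\|a\|_V,\qquad \|a+a'\|_V\le\|a\|_V+\|a'\|_V,\qquad |V\cup(V+a)|=(1+\|a\|_V)|V|.$$

We call $\|a\|_V$ the *norm* of $a$, and we omit $V$ when it is clear. An element $a$ is *$\eta$-quiet* if $\|\tau a\|\le\eta$ for every integer $\tau$. Let $Q(\eta)$ be the subgroup generated by the $\eta$-quiet elements.

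**Lemma 9** *Let $|A|\le2^K$.*

*(i) Every element of $Q(\eta)$ has norm at most $\eta K$.*

*(ii) If $V$ lies in a subgroup $H$, $|V|\le|H|/2$ and $\eta K<1/2$, then $Q(\eta)$ is a proper subgroup of $H$.*

**Proof:** Each new generator at least doubles a subgroup, so at most $K$ quiet elements generate $Q(\eta)$. This gives (i). The elements outside $H$ have norm 1, and the average norm on $H$ is $1-|V|/|H|\ge1/2$. So (ii) follows from (i). □

For a map $g:X\to A$ we write $g(S)=\sum_{i\in S}g(i)$, and we extend $g$ linearly to integer vectors. The next lemma says that, after a few points are set aside, subset sums can do everything that integer combinations can.

**Lemma 10** *Let $mA=0$ and $|A|\le2^K$, where $K\ge1$ is an integer. For every $g:X\to A$ there are a set $E\subseteq X$ with $|E|\le12mK^3$ and a subgroup $H\le A$ such that*

*(i) $g(i)\in H$ for every $i\in X\setminus E$;*

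*(ii) every element of $H$ equals $g(S)$ for some $S\subseteq E$.*

**Proof:** Start with $E=\emptyset$ and $H=A$. We proceed in rounds and keep (i) true. A round starts with $V=\{0\}$, and it *succeeds* as soon as $|V|>|H|/2$. Until then we repeat the following step.

If some $i\notin E$ has $\|g(i)\|_V>1/(3Km)$, we put $i$ into $E$ and replace $V$ by $V\cup(V+g(i))$. Otherwise every $g(i)$ with $i\notin E$ is $1/(3K)$-quiet, because $mA=0$. In this case the round *fails*, and we replace $H$ by $Q(1/(3K))$. By Lemma 9 this is a proper subgroup of $H$.

We stop after two consecutive successful rounds. Their sets $V,V'$ each contain more than half of $H$, so $V+V'=H$. The two rounds used disjoint parts of $E$, and (ii) follows.

At most $K$ rounds fail, so there are at most $2K+2\le4K$ rounds. Since $1+x\ge2^x$ for $0\le x\le1$, a round adds at most $3mK^2$ points to $E$. □

If $i\notin E$, then $-g(i)=g(S)$ for some $S\subseteq E$, and $S\cup\{i\}$ is a root of $g$. Therefore

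$$D_1(m,r)\le12m\lceil r\log m\rceil^3+1. \tag{1}$$

This is weaker than the bound of [EK69], but it is enough for us.

From now on $\Gamma=Z_m^r$, $L=\lceil r\log m\rceil$, and $f$ is a $\Gamma$-valued set function of degree at most $d$ on $X$, where $d\ge2$. We also fix a positive integer $s$, to be specified later.

**Definition 11** *A family $\mathcal B$ of pairwise disjoint nonempty subsets of $X$ is* independent *if the value of $f$ on the union of any subfamily is the sum of its values on the members of that subfamily.*

*A* position *is a pair $(\mathcal B,Y)$, where $\mathcal B$ is independent and $Y\subseteq X$ is disjoint from its members. A nonempty $S\subseteq Y$ is* admissible *in this position if $\mathcal B\cup\{S\}$ is independent. It is* eligible *if, in addition, $|S|\le s$.*

*A position $(\mathcal B',Y')$* extends *$(\mathcal B,Y)$ if $Y'\subseteq Y$ and $\mathcal B'$ is obtained by adding subsets of $Y$ to $\mathcal B$.*

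An independent family stays independent if we delete members, or replace several members by their union. In particular, a set that is eligible in an extension is also eligible in the original position.

**Lemma 12** *Let $(\mathcal B,Y)$ be a position with $|\mathcal B|\le t$. The admissible sets are the common roots of at most $(t+1)^{d-1}$ set functions on $Y$, each of degree at most $d-1$ and with values in $\Gamma$. If $d=2$, at most $t$ functions are needed.*

**Proof:** For a nonempty subfamily $\mathcal I\subseteq\mathcal B$, let $R_{\mathcal I}(S)$ be the sum of the coefficients $c_T$ over those $T\subseteq S\cup\bigcup\mathcal I$ which meet $S$ and every member of $\mathcal I$. This is a set function of $S$ of degree at most $d-1$, and it is identically zero if $|\mathcal I|\ge d$. For every $\mathcal J\subseteq\mathcal B$,

$$f\Big(S\cup\bigcup\mathcal J\Big)-f(S)-f\Big(\bigcup\mathcal J\Big)=\sum_{\emptyset\ne\mathcal I\subseteq\mathcal J}R_{\mathcal I}(S).$$

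By induction on $|\mathcal J|$, all the left-hand sides vanish if and only if all the $R_{\mathcal I}(S)$ do. □

We now repeat the process of Lemma 10, with admissible sets in place of single points.

**Lemma 13** *Let $0<\delta\le1$, and let $p\ge0$ and $w\ge1$ be integers. Put $t=\lceil4L^2/\delta\rceil+Lp$, and assume that*

$$s\ge D_{d-1}\big(m,r(t+1)^{d-1}\big).$$

*Suppose that, for every position $(\mathcal B,Y)$ with $|\mathcal B|\le t$ and every nonempty $V\subseteq\Gamma$, at least one of the following holds.*

**Alternative (a):** *There is an admissible $S$ such that $|S|\le w$, $\|f(S)\|_V>\delta$, and $f(S)$ is a sum of values of eligible sets.*

**Alternative (b):** *There is an extension $(\mathcal B',Y')$ with $|\mathcal B'\setminus\mathcal B|\le p$ and $|Y\setminus Y'|\le w$ in which the value of every eligible set is $1/(3L)$-quiet.*

*If $|X|\ge5L^2w/\delta+s$, then $f$ has a root.*

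**Proof:** Start from the position $(\emptyset,X)$ and the group $H=\Gamma$. We maintain that every eligible set has its value in $H$. A round starts with $V=\{0\}$ and succeeds as soon as $|V|>|H|/2$. Until then we apply the hypothesis.

In case (a) we add $S$ to $\mathcal B$, remove it from $Y$, and replace $V$ by $V\cup(V+f(S))$. Since $f(S)\in H$, the set $V$ stays inside $H$. In case (b) the round fails: we pass to the extension and replace $H$ by its proper subgroup $Q(1/(3L))$. We stop after two consecutive successful rounds.

Case (b) occurs at most $L$ times, so there are at most $4L$ rounds. Case (a) occurs at most $L/\delta$ times in each round. Consequently $|\mathcal B|\le t$ throughout, and at most $(4L^2/\delta+L)w\le5L^2w/\delta$ points are removed.

At the end $|Y|\ge s$, so Lemma 12 and the choice of $s$ give an eligible set $S$. Its value lies in $H=V+V'$, where $V$ and $V'$ belong to the last two rounds. Thus $-f(S)$ is the sum of the values of some distinct members of $\mathcal B$. The union of these members with $S$ is a root. □

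**Proof of Theorem 8:** We use Lemma 13 with $d=2$, $p=0$ and $\delta=1/(63L^2)$, so $t=252L^4$. Put

$$K=tL,\qquad M=12m(2K)^3,\qquad s=w=40MK.$$

By (1), we have $s\ge D_1(m,r(t+1))$. Since $5L^2w/\delta+s=O(mL^{24})$, it remains to verify the alternatives.

Fix a position $(\mathcal B,Y)$ with $|\mathcal B|\le t$ and a set $V$, and suppose that (a) fails. By Lemma 12, the admissible sets are the roots of a linear map $\ell$ from $Y$ to a group of size at most $2^K$. Call a subset of $Y$, or an integer vector on $Y$, *null* if $\ell$ vanishes on it. The failure of (a) gives

$$\|f(S)\|\le\delta\quad\text{for every null }S\subseteq Y\text{ with }|S|\le s. \tag{2}$$

Write $c_i$ and $c_{ij}=c_{ji}$ for the coefficients of $f$. For integer vectors $u,v$ put $\langle u,v\rangle=\sum_{i\ne j}u_iv_jc_{ij}$, and let $e_i$ denote the unit vectors. For disjoint sets we have $\langle S,T\rangle=f(S\cup T)-f(S)-f(T)$. Hence

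$$\|\langle S,T\rangle\|\le3\delta\quad\text{for disjoint null }S,T\text{ with }|S|+|T|\le s. \tag{3}$$

Let $Q=Q(3\delta)$. By Lemma 9, its elements have norm at most $3\delta L$. We obtain (b) by removing points from $Y$ in three steps.

*Step 1: short null vectors.* Apply Lemma 10 to $\ell$, obtaining a set $E_0$ with $|E_0|\le M$. Every $T_0\subseteq Y\setminus E_0$ can be completed to a null set by a subset of $E_0$ that depends only on $\ell(T_0)$.

A *relation* is a null vector with entries $0,\pm1$, supported on at most $K+1$ points of $Y\setminus E_0$. Two relations $u,v$ with disjoint supports form a *bad pair* if $\langle u,v\rangle\notin Q$. We claim that there are no $2M+1$ bad pairs $(u_j,v_j)$ with all the supports disjoint.

Suppose that there are. For each $j$ choose, independently and uniformly, either the positive or the negative part of $v_j$, and let $T_0$ be the union of the chosen sets. The value $\ell(T_0)$ does not depend on the choices, so one fixed subset of $E_0$ completes $T_0$ to a null set $T$. Its size is at most $M+(2M+1)(K+1)\le7MK$.

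Changing the $j$th choice changes $\langle u_j,T\rangle$ by $\pm\langle u_j,v_j\rangle$, which is not in $Q$. So $\langle u_j,T\rangle\notin Q$ with probability at least $1/2$. Fix a $T$ for which this happens for at least $M+1$ indices $j$.

Apply Lemma 10 to the map $i\mapsto(\ell(i),\langle e_i,T\rangle)$ on $Y\setminus T$. We get a set $E$ with $|E|\le M$ and a subgroup $H_T$. If $(0,\gamma)\in H_T$, then every multiple of $\gamma$ equals $\langle S,T\rangle$ for some null $S\subseteq E$. By (3), $\gamma$ is $3\delta$-quiet, and so $\gamma\in Q$.

One of our $M+1$ vectors $u_j$ avoids $E$, and it also avoids $T$. Then $(0,\langle u_j,T\rangle)\in H_T$, so $\langle u_j,T\rangle\in Q$. This contradiction proves the claim.

Remove from $Y$ the set $E_0$ and the supports of a maximal family of disjoint bad pairs. The remaining set $Y_1$ supports no bad pair, and $|Y\setminus Y_1|\le9MK$.

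*Step 2: a formula for $f$.* Let $U$ be a maximal subset of $Y_1$ whose subsets have distinct values under $\ell$. Let $U'$ be such a maximal subset of $Y_1\setminus U$. Both have at most $K$ elements. Put $Y_2=Y_1\setminus(U\cup U')$.

By maximality, for each $i\in Y_2$ there are $\alpha_i\in\{0,\pm1\}^U$ and $\beta_i\in\{0,\pm1\}^{U'}$ such that $e_i-\alpha_i$ and $e_i-\beta_i$ are relations. For $i,j\in Y_2$ define

$$\varphi(i,j)=\langle\alpha_i,e_j\rangle+\langle e_i,\beta_j\rangle-\langle\alpha_i,\beta_j\rangle .$$

If $i\ne j$, the relations $e_i-\alpha_i$ and $e_j-\beta_j$ have disjoint supports and do not form a bad pair. This means that $c_{ij}\equiv\varphi(i,j)\pmod Q$. So for every $S\subseteq Y_2$,

$$2f(S)\equiv\sum_{i,j\in S}\varphi(i,j)+\sum_{i\in S}\big(2c_i-\varphi(i,i)\big)\pmod Q. \tag{4}$$

Consider the map

$$g(i)=\big(\ell(i),\ \alpha_i\bmod m,\ \beta_i\bmod m,\ (c_{iy})_{y\in U\cup U'},\ 2c_i-\varphi(i,i)\big)$$

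from $Y_2$ to a group of size at most $2^{6KL}$. For an element $a=(\xi,\mu,\mu',\gamma,\zeta)$ of this group put $\lambda(a)=\zeta$ and

$$\psi(a)=\sum_{y\in U}\mu_y\gamma_y+\sum_{y'\in U'}\mu'_{y'}\gamma_{y'}-\sum_{y\in U,\ y'\in U'}\mu_y\mu'_{y'}c_{yy'} .$$

Then $\lambda(\tau a)=\tau\lambda(a)$ and $\psi(\tau a)=\tau^2\psi(a)$ for all integers $\tau$, and (4) becomes

$$2f(S)\equiv\psi(g(S))+\lambda(g(S))\pmod Q. \tag{5}$$

*Step 3: multiples.* Apply Lemma 10 to $g$. We obtain $E_1\subseteq Y_2$ with $|E_1|\le12m(6KL)^3\le27MK$. Let $Y'=Y_2\setminus E_1$. Then $|Y\setminus Y'|\le w$.

Let $S\subseteq Y'$ be eligible, and put $a=g(S)$. For each integer $\tau$ there is a set $S_\tau\subseteq E_1$ with $g(S_\tau)=\tau a$. This set is null, because the first coordinate of $a$ is zero. By (2) and (5), the element $z(\tau)=\tau^2\psi(a)+\tau\lambda(a)$ satisfies

$$\|z(\tau)\|\le2\delta+3\delta L\le5\delta L .$$

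Applying (5) to $S$ itself, we get

$$4\tau f(S)\equiv2\tau z(1)=z(\tau+1)-z(1)-z(-\tau)\pmod Q,$$

and so $\|4\tau f(S)\|\le18\delta L$. Every multiple of $f(S)$ has the form $4\tau f(S)+jf(S)$ with $0\le j\le3$. By (2), its norm is at most $21\delta L=1/(3L)$. Thus (b) holds with the extension $(\mathcal B,Y')$. □

### 2.2 The bound for every degree

We now show that raising the degree by one costs a factor only slightly larger than $m$.

If the value of an eligible set is not quiet, then one of its first $m$ multiples has large norm. Alternative (a) asks for a value that has large norm itself. We shall lower the multiplier from $m$ to 1 in a constant number of stages, using the following lemma in each of them.

**Lemma 14** *Let $b\ge1$ be an integer, let $k=bL+1$, and let $a_1,\ldots,a_k\in\Gamma$. There is an index $i$ such that each of $0,a_i,2a_i,\ldots,ba_i$ is a difference of two subset sums of $a_1,\ldots,a_k$.*

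**Proof:** Let $W_i$ be the set of subset sums of $a_1,\ldots,a_i$, with $W_0=\{0\}$. If $\|a_i\|_{W_{i-1}}\ge1/b$ for every $i$, then $|W_k|\ge2^{k/b}>|\Gamma|$, which is impossible. So $\|a_i\|_{W_{i-1}}<1/b$ for some $i$. For $0\le j\le b$ we then have $\|ja_i\|_{W_{i-1}}<1$, that is, $W_{i-1}+ja_i$ meets $W_{i-1}$. □

Fix an integer $h\ge1$, and put

$$b=\lceil m^{1/h}\rceil,\qquad k=bL+1,\qquad\eta=1/(3L).$$

**Lemma 15** *Fix a nonempty $V\subseteq\Gamma$. For every $0\le j\le h$ and every position $(\mathcal B,Y)$, at least one of the following holds.*

*$(\mathrm a_j)$ There are an admissible $S$ with $|S|\le k^js$ and an integer $1\le\tau\le b^{h-j}$ such that $\|\tau f(S)\|_V>\eta4^{-j}$, and $f(S)$ is a sum of values of eligible sets.*

*$(\mathrm b_j)$ There is an extension $(\mathcal B',Y')$ with $|\mathcal B'\setminus\mathcal B|\le jk$ and $|Y\setminus Y'|\le k^js$ in which the value of every eligible set is $\eta$-quiet.*

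**Proof:** We use induction on $j$. If the values of all eligible sets are $\eta$-quiet, then $(\mathrm b_0)$ holds with the position itself. Otherwise $(\mathrm a_0)$ holds with some $\tau<m\le b^h$.

Assume the statement for some $j<h$. We apply it up to $k$ times in succession. Whenever $(\mathrm a_j)$ occurs, we add the resulting set to the family and remove it from $Y$.

If $(\mathrm b_j)$ occurs at some application, we stop. Altogether at most $k-1+jk$ members have been added, and at most $(k-1)k^js+k^js$ points have been removed. So $(\mathrm b_{j+1})$ holds.

Otherwise we obtain sets $S_1,\ldots,S_k$ such that $\mathcal B\cup\{S_1,\ldots,S_k\}$ is independent. Apply Lemma 14 to their values, and let $i$ be the index it gives. Let $\tau\le b^{h-j}$ be the multiplier belonging to $S_i$, and write $\tau=qb+q'$ with $0\le q'<b$ and $0\le q\le b^{h-j-1}$. Expressing $bf(S_i)$ and $q'f(S_i)$ as differences, we get

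$$\tau f(S_i)=q\sigma_1-q\sigma_2+\sigma_3-\sigma_4,$$

where $\sigma_1,\ldots,\sigma_4$ are subset sums of $f(S_1),\ldots,f(S_k)$.

One of the four terms has norm larger than $\eta4^{-j-1}$, and in particular it is nonzero. Let $S$ be the union of the sets occurring in its subset sum. By independence, $S$ is admissible in the original position and $f(S)$ equals this subset sum. It has at most $k^{j+1}s$ points, and its multiplier is $q$ or 1, which is at most $b^{h-j-1}$.

Finally, each of $f(S_1),\ldots,f(S_k)$ is a sum of values of sets that are eligible in an extension, and hence in the original position. So $(\mathrm a_{j+1})$ holds. □

Note that the sets $S_1,\ldots,S_k$ are forgotten once $S$ has been found. The set obtained for $j=h$ may be assembled from $k^h\ge m$ pieces, but at most $hk$ new members are ever present together. This is why Lemma 12 produces few equations.

**Proof of Theorem 4:** For $d=2$ the statement follows from Theorem 8. Let $d\ge3$, and assume that

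$$D_{d-1}(m,r')\le C\,m^{d-2+\varepsilon/3}\,(r')^{C}\qquad\text{for all }m\ge2,\ r'\ge1. \tag{6}$$

Choose $h=\lceil3C(d-1)/\varepsilon\rceil$, and put

$$\delta=\eta4^{-h},\qquad p=hk,\qquad t=\lceil4L^2/\delta\rceil+Lp,$$

$$s=D_{d-1}\big(m,r(t+1)^{d-1}\big),\qquad w=k^hs.$$

For $j=h$ the multiplier in Lemma 15 is 1, so that lemma gives exactly the two alternatives of Lemma 13. Therefore

$$D_d(m,r)\le\big(15\cdot4^hL^3k^h+1\big)\,D_{d-1}\big(m,r(t+1)^{d-1}\big).$$

In the rest of the proof, the implied constants depend only on $d$ and $\varepsilon$. We have $k\le4Lm^{1/h}$, so $k^h=O(L^hm)$ and $t+1=O(L^3m^{1/h})$. By (6) and the choice of $h$,

$$D_d(m,r)=O\Big(m^{d-1+2\varepsilon/3}\;r^{C}\,L^{h+3+3C(d-1)}\Big).$$

Since $L\le2r\log m$, and every fixed power of $\log m$ is $O(m^{\varepsilon/3})$, the theorem follows. □
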